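\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\CalW}{\mathcal{W}}
\newcommand{\Wo}{\overline{\mathcal{W}}}
\newcommand{\CalA}{\mathcal{A}}
\newcommand{\CalV}{\mathcal{V}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of convergence for the volume-preserving Willmore flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We give a short proof of Rupp's theorem that the volume-preserving Willmore flow deforms a sphere of energy at most $8\pi$ into a round sphere. The theorem follows from a time-independent curvature estimate, which rests on the Li--Yau inequality for the B\"acklund transform of a Willmore surface. The convergence is exponential and requires no reparametrization.
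\end{abstract}

\bigskip
\noindent\textbf{Keywords:} Willmore flow, fixed volume, B\"acklund transform, Li--Yau inequality, Liouville theorem.

\noindent\textbf{MSC(2020)}: 53E40 (primary), 53C42, 35B40, 35K41 (secondary).

\section{Introduction and main results}

Let $f\colon\Sigma\to\R^3$ be an immersion of a closed, connected, oriented surface, with area measure $\mu$, unit normal $\nu$ and second fundamental form $A$. Write $H$ for the trace and $A^0$ for the trace-free part of $A$. The \emph{Willmore energy}, the \emph{area} and the \emph{signed volume} of $f$ are
\[
 \CalW(f)\defeq\frac14\int_\Sigma H^2\diff\mu,\qquad
 \CalA(f)\defeq\int_\Sigma\diff\mu,\qquad
 \CalV(f)\defeq-\frac13\int_\Sigma\langle f,\nu\rangle\diff\mu .
\]
Up to a topological constant, $2\CalW(f)$ equals $\Wo(f)\defeq\int_\Sigma|A^0|^2\diff\mu$.

Kuwert and Sch\"atzle developed the theory of the $L^2$-gradient flow of $\Wo$ in \cite{KSSI,KSGF}. In \cite{KSRem} they proved that it converges to a round sphere if $\Sigma=\S^2$ and $\CalW(f_0)\le8\pi$, a bound which is optimal by \cite{Blatt}. Rupp \cite{Rupp} introduced the \emph{volume-preserving Willmore flow}
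\begin{equation}\label{eq:flow}
 \partial_tf=\xi\nu,\qquad
 \xi\defeq\lambda-\Delta H-|A^0|^2H,\qquad
 \lambda\defeq\frac{1}{\CalA(f)}\int_\Sigma|A^0|^2H\diff\mu ,
\end{equation}
and extended the convergence theorem to it \cite[Theorem 1.2]{Rupp}. We give a new proof of his result, in the following form.

\begin{thm}\label{thm:main}
Suppose that the smooth immersion $f_0\colon\S^2\to\R^3$ satisfies $\CalW(f_0)\le8\pi$ and $\CalV(f_0)\neq0$. Then the solution of \eqref{eq:flow} starting at $f_0$ is defined for all $t\geq0$. As $t\to\infty$, it converges exponentially fast in $C^m(\S^2;\R^3)$, for every $m$, to a parametrization of a round sphere of radius $\big(3|\CalV(f_0)|/4\pi\big)^{1/3}$.
\end{thm}

In \cite{Rupp} the convergence is obtained after reparametrization and without a rate, and it is suggested that the reparametrization can be avoided. The proof there starts from localized energy estimates and a lifespan theorem, which lead to a parabolic blow-up. The Lagrange multiplier $\lambda$ is controlled by two integral estimates, one of which uses the reverse isoperimetric inequality \cite{Schygulla,BlattIso}. The blow-up is identified by the removability of point singularities \cite{KSRem} and Bryant's classification of Willmore spheres \cite{Bryant}. Finally, convergence follows from a constrained {\L}ojasiewicz--Simon inequality and a stability argument modelled on \cite{CFS}. For the unconstrained Dirichlet problem, Blatt and Schlierf \cite{BS} recently replaced the localized energy estimates by maximal regularity, while still relying on \cite{KSRem,Bryant}.

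Our proof uses none of these tools. In particular, we neither need nor reprove the lifespan bound \cite[Theorem 1.1]{Rupp}. Instead, we prove two inequalities for a single immersion. Norms are taken with respect to the induced metric.

\begin{thm}\label{thm:static}
For each $\delta>0$ there is $C(\delta)<\infty$ such that every immersion $f\colon\S^2\to\R^3$ with $\CalW(f)\le8\pi-\delta$ satisfies, with $\xi$ as in \eqref{eq:flow},
\begin{align}
 \norm{A}{\infty}^4&\le C(\delta)\big(\norm{\xi}{2}^2+\CalA(f)^{-2}\big),\label{eq:curv}\\
 \Wo(f)&\le C(\delta)\,\CalA(f)^2\,\norm{\xi}{2}^2.\label{eq:grad}
\end{align}
\end{thm}

Along the flow, $\norm{\xi}{2}^2$ is the rate at which $\Wo$ decreases. Thus \eqref{eq:grad} bounds the area and gives exponential decay of $\Wo$, while \eqref{eq:curv} makes $\norm{A}{\infty}^4$ locally integrable in time, so that Gronwall's inequality controls all derivatives of $A$.

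The idea behind Theorem \ref{thm:static} is as follows. The Willmore equation is a conservation law, so it has a potential $L$ with values in $\R^3$. The map $(H,L)$ into $\R^4$ is weakly conformal, and its Willmore energy is at most $\frac12\Wo(f)<4\pi$. This is too small for a nonconstant conformal map. The argument works equally well on noncompact surfaces, with no analysis of their ends, and a compactness argument turns it into Theorem \ref{thm:static}.

Several ingredients are known. The divergence form of the Willmore equation appears in \cite{BFLPP,Riviere}. Up to normalization, $(H,L)$ is the one-step B\"acklund transform of Burstall, Ferus, Leschke, Pedit and Pinkall \cite[Section 9.1]{BFLPP}, where its conformality is shown. On closed surfaces, energy bounds for such transforms follow from the quaternionic Pl\"ucker formula \cite{FLPP} and were used for classification results in \cite{LP}. Lemma \ref{lem:LY} is a version of the inequality of Li and Yau \cite{LY}, proved by the computation behind Simon's monotonicity formula \cite{Simon}. The scaling argument for $\lambda$ in Lemma \ref{lem:div} is taken from \cite{Rupp}. For small energy and without the constraint, an estimate of type \eqref{eq:grad} goes back to \cite{KSSI}, see \cite[Section 2]{KScheuer}. Our contribution is to use the B\"acklund transform on noncompact limits, and to derive Theorem \ref{thm:static} in the whole range below $8\pi$.

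The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and states the general facts that we quote. Section \ref{sec:Liouville} contains the Liouville theorem. Theorem \ref{thm:static} is proved in Section \ref{sec:static} and Theorem \ref{thm:main} in Section \ref{sec:conv}. Two routine computations for the flow are carried out in Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

All surfaces are connected, oriented and without boundary, but they need not be compact. Immersions are smooth.

\subsection{Immersed surfaces in \texorpdfstring{$\R^3$}{R3}}

Let $g$ be the induced metric, $\nabla$ its connection and $K$ its Gauss curvature. Indices refer to a positively oriented local orthonormal frame $e_1,e_2$, repeated indices are summed, and $\partial_i$ is the derivative along $e_i$. Then $\nu=\partial_1f\times\partial_2f$, and the equations of Gauss, Weingarten, Codazzi and Simons read
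\begin{equation}\label{eq:structure}
 \nabla^2_{ij}f=A_{ij}\nu,\quad
 \partial_i\nu=-A_{ij}\partial_jf,\quad
 \nabla_iA^0_{ij}=\tfrac12\partial_jH,\quad
 \Delta A=\nabla^2H+2KA^0 .
\end{equation}
For $\Sigma=\S^2$, the Gauss--Bonnet theorem gives
\begin{equation}\label{eq:GB}
 \Wo(f)=2\CalW(f)-8\pi,\qquad \int|A|^2\diff\mu=2\Wo(f)+8\pi .
\end{equation}
Hence $\CalW(f)\le8\pi$ implies $\Wo(f)\le8\pi$ and $8\pi\le\norm{A}{2}^2\le24\pi$. We set
\[
 w\defeq\Delta H+|A^0|^2H,\qquad X_i\defeq\partial_iH\,\nu+HA^0_{ij}\partial_jf .
\]
Thus $X$ is an $\R^3$-valued vector field with $|X|^2=|\nabla H|^2+H^2|A^0|^2$. On a closed surface, $\lambda$ is the mean value of $w$, and $\xi=\lambda-w$.

\begin{lem}\label{lem:div}
We have $\Div X=w\nu$. If $\Sigma$ is closed, $w$ is constant and $\CalV(f)\ne0$, then $w=0$.
\end{lem}
\begin{proof}
By \eqref{eq:structure},
\begin{align*}
 \nabla_i(\partial_iH\,\nu)&=\Delta H\,\nu-\partial_iH\,A_{ij}\partial_jf,\\
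 \nabla_i(HA^0_{ij}\partial_jf)&=\partial_iH\,A_{ij}\partial_jf+H|A^0|^2\nu ,
\end{align*}
and we add these identities. If $\Sigma$ is closed and $w$ is constant, then
\[
 3w\CalV(f)=-\int\langle f,\Div X\rangle\diff\mu=\int\langle\partial_if,X_i\rangle\diff\mu=0,
\]
because $A^0$ is trace-free.
\end{proof}

\subsection{Evolution of the geometric quantities}

For normal graphs over $f_0$, equation \eqref{eq:flow} is a parabolic quasilinear equation of order four, in which $\lambda$ is a term of lower order. So each smooth immersion $f_0$ of a closed surface has a unique maximal smooth solution on some interval $[0,T)$, see \cite[Section 3.1]{KSLN} and \cite[Section 2.2]{Rupp}. The statement of Theorem \ref{thm:main} presupposes this standard fact, and we take it for granted. The variation formulas are
\begin{equation}\label{eq:var}
 \partial_tg=-2\xi A,\qquad\partial_t\diff\mu=-H\xi\diff\mu,\qquad
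 (\partial_tA)_{ij}=\nabla^2_{ij}\xi-\xi A_{ik}A_{kj} .
\end{equation}
Since $\xi$ has mean value zero,
\begin{equation}\label{eq:diss}
 \frac{\diff}{\diff t}\CalV(f)=-\int\xi\diff\mu=0,\qquad
 \frac{\diff}{\diff t}\Wo(f)=\int w\xi\diff\mu=-\norm{\xi}{2}^2 .
\end{equation}

\subsection{Interpolation inequalities}

Let $\phi$ be a tensor on a closed immersed surface, let $k\geq1$ and $0\le i\le k$. With constants that do not depend on the immersion, we have
\begin{align}
 \norm{\nabla^i\phi}{2k/i}&\le C\norm{\phi}{\infty}^{1-i/k}\norm{\nabla^k\phi}{2}^{i/k},\label{eq:H1}\\
 \norm{\nabla^i\phi}{2}&\le C\norm{\phi}{2}^{1-i/k}\norm{\nabla^k\phi}{2}^{i/k},\label{eq:H2}\\
 \norm{\phi}{\infty}^4&\le C\norm{\phi}{2}^2\big(\norm{\nabla^2\phi}{2}^2+\norm{H^2\phi}{2}^2\big).\label{eq:Sob}
\end{align}
The first two inequalities are \cite[Corollaries 12.6 and 12.7]{Hamilton}. The third is a consequence of the Michael--Simon Sobolev inequality; it is \cite[Lemma 2.8]{KSSI} with cutoff function $1$.

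\section{A Liouville theorem}\label{sec:Liouville}

In this section, $f\colon\Sigma\to\R^3$ is a proper immersion of \emph{quadratic area growth}, meaning that $\mu(\{|f|<R\})\le CR^2$ for all $R\geq1$. This includes all closed surfaces.

\subsection{The Li--Yau inequality for conformal maps}

Let $Y\in L^2$ be a smooth vector field and let $h,V\geq0$ be continuous. Then
\begin{equation}\label{eq:Stokes}
 \Div Y\geq h-V\qquad\Longrightarrow\qquad\int h\diff\mu\le\int V\diff\mu .
\end{equation}
To see this, let $\eta_R=\eta(|f|/R)$, where $\eta$ decreases smoothly from $1$ on $[0,1]$ to $0$ on $[2,\infty)$. The area growth bounds $\norm{\nabla\eta_R}{2}$, so $\int\eta_R(h-V)\diff\mu\le C\norm{Y}{L^2(\{|f|\geq R\})}\to0$ as $R\to\infty$. Taking $Y=\arctan(Z)\nabla Z$ and $V=0$, we see in particular that \emph{a harmonic function $Z$ with $\nabla Z\in L^2$ is constant}.

\begin{lem}\label{lem:LY}
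Let $\phi\colon\Sigma\to\R^n$ be smooth with $\nabla\phi\in L^2$. Suppose that $|\partial_1\phi|=|\partial_2\phi|$, $\langle\partial_1\phi,\partial_2\phi\rangle=0$ and $|\Delta\phi|^2=2V|\nabla\phi|^2$ for a continuous function $V\geq0$. Then
\begin{equation}\label{eq:LY}
 \int\frac{2r^2|\nabla\phi|^2}{(|\phi-y|^2+r^2)^2}\diff\mu\le\int V\diff\mu
 \qquad\text{for all }y\in\R^n,\ r>0 .
\end{equation}
If $\phi$ is not constant, then $\int V\diff\mu\geq4\pi$.
\end{lem}
\begin{proof}
Put $\psi=\phi-y$ and $\rho=|\psi|^2+r^2$. At a point where $\nabla\phi\ne0$, let $\psi^\perp$ be the part of $\psi$ orthogonal to $\partial_1\phi$ and $\partial_2\phi$. By conformality, $\Delta\phi$ is orthogonal to these two vectors as well, and
\[
 \Delta\rho=2|\nabla\phi|^2+2\langle\psi^\perp,\Delta\phi\rangle,\qquad
 |\nabla\rho|^2=2|\nabla\phi|^2\big(|\psi|^2-|\psi^\perp|^2\big).
\]
Completing the square gives
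\begin{equation}\label{eq:square}
 \Delta\log\rho+V=\frac{2r^2|\nabla\phi|^2}{\rho^2}
 +2\left|\frac{|\nabla\phi|\,\psi^\perp}{\rho}+\frac{\Delta\phi}{2|\nabla\phi|}\right|^2 .
\end{equation}
Where $\nabla\phi=0$, we have $\Delta\phi=0$ and so $\Delta\log\rho=0$. Hence $\Delta\log\rho\geq2r^2|\nabla\phi|^2\rho^{-2}-V$ everywhere. As $|\nabla\log\rho|\le|\nabla\phi|/r\in L^2$, \eqref{eq:Stokes} yields \eqref{eq:LY}.

Now suppose $\nabla\phi(p)\neq0$. Take $y=\phi(p)$, rescale normal coordinates at $p$ by the factor $r$, and let $r\to0$. By Fatou's lemma, the lower limit of the left side of \eqref{eq:LY} is at least $\int_{\R^2}4(|z|^2+1)^{-2}\diff z=4\pi$.
\end{proof}

If $\Sigma$ is closed, we may take $\phi=f$ and $V=\frac14H^2$. This gives
\begin{equation}\label{eq:LYf}
 \int\frac{4r^2}{(|f-y|^2+r^2)^2}\diff\mu\le\CalW(f),
 \qquad\text{and hence}\qquad \mu(\{|f-y|<r\})\le\CalW(f)\,r^2 .
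\end{equation}

\subsection{The B\"acklund transform}

We regard $\R^3$ as the imaginary part of the quaternions $\Hq=\R^4$, so that $uv=u\times v-\langle u,v\rangle$ for $u,v\in\R^3$. Multiplication by $\nu$ from the right is an isometry of $\Hq$ with square $-1$. Therefore the equation
\begin{equation}\label{eq:Dirac}
 \partial_2\phi=(\partial_1\phi)\,\nu
\end{equation}
for a map $\phi\colon\Sigma\to\Hq$ does not depend on the frame, and it implies that $\partial_1\phi$ and $\partial_2\phi$ are orthogonal and of equal length.

\begin{prop}\label{prop:Dirac}
Assume that $\Wo(f)<8\pi$, or that $\Sigma=\S^2$ and $\Wo(f)=8\pi$. Then every smooth solution of \eqref{eq:Dirac} with $\nabla\phi\in L^2$ is constant.
\end{prop}
\begin{proof}
We compute at a point, in a frame which is parallel at that point and diagonalizes $A$ there, with eigenvalues $\kappa_1,\kappa_2$. Using $\partial_1\phi=-(\partial_2\phi)\nu$ and $\nu\,\partial_1f=\partial_2f$, we find
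\begin{align*}
 \Delta\phi&=-\partial_1\big((\partial_2\phi)\nu\big)+\partial_2\big((\partial_1\phi)\nu\big)\\
 &=(\partial_1\phi)(\partial_2\nu-\nu\,\partial_1\nu)
 =(\kappa_1-\kappa_2)\,(\partial_1\phi)(\partial_2f).
\end{align*}
Thus $|\Delta\phi|^2=|A^0|^2|\nabla\phi|^2$, and Lemma \ref{lem:LY} applies with $V=\frac12|A^0|^2$. This settles the case $\Wo(f)<8\pi$.

Now let $\Sigma=\S^2$ and $\int V\diff\mu=4\pi$, and suppose that $\phi$ is not constant. Given $q\in\S^2$, solve $\Delta h=V-4\pi\delta_q$, so that $h=-2\log\dist(\cdot,q)+O(1)$. With $y=\phi(q)$, the functions $h+\log\rho$ from the proof of Lemma \ref{lem:LY} are subharmonic on $\S^2\setminus\{q\}$. So is their decreasing limit
\[
 s=h+\log|\phi-\phi(q)|^2 .
\]
Since $s$ is bounded above and $\S^2\setminus\{q\}$ is conformal to the plane, $s$ is a finite constant. Hence $|\phi-\phi(q)|$ is comparable to $\dist(\cdot,q)$. As $q$ was arbitrary, $\phi$ is an embedding. Moreover, $\Delta s=0$ says that the square in \eqref{eq:square}, with $r=0$, vanishes away from $q$.

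Because $\S^2$ carries no line field, $f$ has an umbilic point $p$. There $\Delta\phi(p)=0$, so $(\phi(p)-\phi(q))^\perp=0$ for every $q$, where $\perp$ refers to the tangent plane of $\phi$ at $p$. Thus $\phi$ embeds $\S^2$ into a plane, which is impossible.
\end{proof}

We write $\nabla^\perp L$ for the vector field with components $(\partial_2L,-\partial_1L)$.

\begin{thm}\label{thm:Liouville}
Let $f$ be as in Proposition \ref{prop:Dirac}. Suppose that $X\in L^2$ and that $X=\nabla^\perp L$ for some $L\colon\Sigma\to\R^3$. Then $A=\kappa g$ for a constant $\kappa$.
\end{thm}
\begin{proof}
The map $\phi\defeq H+L\colon\Sigma\to\Hq$ is smooth, and $|\nabla\phi|^2\le2|X|^2$ is integrable. At a given point, choose the frame such that $A^0=\operatorname{diag}(a,-a)$. Then
\begin{align*}
 \partial_1\phi&=\partial_1H-X_2=\partial_1H-\partial_2H\,\nu+Ha\,\partial_2f,\\
 \partial_2\phi&=\partial_2H+X_1=\partial_2H+\partial_1H\,\nu+Ha\,\partial_1f .
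\end{align*}
Since $\nu^2=-1$ and $(\partial_2f)\nu=\partial_1f$, the map $\phi$ solves \eqref{eq:Dirac}. By Proposition \ref{prop:Dirac} it is constant. So $H$ is constant and $HA^0=0$, which proves the claim if $H\neq0$.

If $H=0$, then $\partial_1\nu=-a\,\partial_1f$ and $\partial_2\nu=a\,\partial_2f$. So $\nu$ itself solves \eqref{eq:Dirac}, and $|\nabla\nu|=|A^0|\in L^2$. By Proposition \ref{prop:Dirac} again, $\nu$ is constant and $A=0$.
\end{proof}

\section{Proof of the curvature and gradient inequalities}\label{sec:static}

We first show that almost stationary spheres are almost round.

\begin{prop}\label{prop:round}
Let $\delta>0$ and let $f_j\colon\S^2\to\R^3$ be immersions with
\[
 \CalW(f_j)\le8\pi-\delta,\qquad\norm{A_j}{\infty}=1,\qquad\norm{\xi_j}{2}\to0 .
\]
Then there is $\kappa\neq0$ such that $\norm{A_j-\kappa g_j}{\infty}\to0$ along a subsequence.
\end{prop}
\begin{proof}
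We pass to subsequences without comment. After a translation, $|A_j|=1$ at a point which $f_j$ maps to the origin. By \eqref{eq:GB} we have $\CalA(f_j)\geq8\pi$ and $|\lambda_j|\le C/\CalA(f_j)$. So we may assume $\lambda_j\to\hat\lambda$, and $\norm{w_j}{2}^2=\norm{\xi_j}{2}^2+\lambda_j^2\CalA(f_j)$ is bounded. An integration by parts shows
\begin{equation}\label{eq:Xbound}
 \norm{X_j}{2}^2=\int\big(2H_j^2|A^0_j|^2-H_jw_j\big)\diff\mu_j\le C .
\end{equation}

\emph{Step 1: The surfaces are locally single graphs.} Since $|A_j|\le1$, there is a universal $r_0>0$ with the following property, see \cite[Section 2]{Langer}. Each $p\in\S^2$ has a neighborhood $U_j(p)$ on which $f_j$ parametrizes the graph of a function $u$ over the disc of radius $r_0$ in the tangent plane at $p$, where $u(0)=0$, $Du(0)=0$, $|Du|\le1$ and $|D^2u|\le C$. We claim that for a small $r=r(\delta)>0$,
\begin{equation}\label{eq:sheet}
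 |f_j(q)-f_j(p)|\le r^2\qquad\Longrightarrow\qquad q\in U_j(p).
\end{equation}
Otherwise $\dist(p,q)\geq r_0$, so the graphs over the discs of radius $r_0/4$ at $p$ and at $q$ correspond to disjoint subsets of $\S^2$. For $y=f_j(p)$, each of them contributes at least
\[
 \int_{\{|z|<r_0/4\}}\frac{4r^2\diff z}{\big((|z|+C|z|^2+r^2)^2+r^2\big)^2}
\]
to the integral in \eqref{eq:LYf}. This expression tends to $4\pi$ as $r\to0$, which contradicts $\CalW(f_j)\le8\pi-\delta$ for small $r$. In particular, $S_j\defeq f_j(\S^2)$ is embedded.

\emph{Step 2: The limit surface.} In each graph chart we have
\begin{equation}\label{eq:system}
 \Delta_{g_j}H_j=\lambda_j-\xi_j-|A^0_j|^2H_j,\qquad
 g_j^{ab}\,\partial_a\partial_bu=\pm H_j\sqrt{1+|Du|^2},
\end{equation}
where $a,b$ refer to the graph coordinates. The metric is uniformly elliptic and Lipschitz, and the right side of the first equation is bounded in $L^2$. The interior $W^{2,2}$ and Schauder estimates \cite[Theorems 8.8 and 6.2]{GT} therefore bound $H_j$ in $W^{2,2}\subset C^{0,1/2}$, and then $u$ in $C^{2,1/2}$, on smaller discs.

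We may assume that $S_j$ converges locally in the Hausdorff sense to a closed set. By \eqref{eq:sheet} and the Arzel\`a--Ascoli theorem, this set is an embedded surface, and near each of its points $S_j$ is a single graph which converges in $C^2$. In these charts, $H_j$ converges in $W^{1,2}$. The limit satisfies \eqref{eq:system} weakly, with $\hat\lambda$ in place of $\lambda_j-\xi_j$. Applying Schauder theory to the two equations in turn shows that it is smooth.

Let $\hat\Sigma$ be the component through the origin, oriented by the limit of the normals $\nu_j$. It is properly embedded, and it has quadratic area growth by \eqref{eq:LYf}. Furthermore,
\[
 \hat w=\hat\lambda,\qquad|\hat A|(0)=1,\qquad\int_{\hat\Sigma}|\hat A^0|^2\diff\hat\mu\le8\pi-2\delta .
\]
By nearest point projection, we view functions on $S_j$ as functions on subdomains which exhaust $\hat\Sigma$. Then $g_j\to\hat g$ locally uniformly and $X_j\to\hat X$ in $L^2_{\mathrm{loc}}$.

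We have $\hat\lambda=0$. Indeed, if $\hat\Sigma$ is compact, it encloses a nonzero volume and Lemma \ref{lem:div} applies. If not, it is unbounded and hence, by Step 1, has infinite area. Then $\CalA(f_j)\to\infty$ and $\lambda_j\to0$. So $\Div\hat X=0$ in both cases.

\emph{Step 3: The potential.} As $\S^2$ is simply connected, the Hodge decomposition and \eqref{eq:Xbound} provide $Z_j,L_j\colon\S^2\to\R^3$ with
\[
 X_j=\nabla Z_j+\nabla^\perp L_j,\qquad\norm{\nabla Z_j}{2}^2+\norm{\nabla L_j}{2}^2=\norm{X_j}{2}^2\le C .
\]
Normalize $Z_j$ and $L_j$ to have mean value zero on a fixed disc in $\hat\Sigma$. By Poincar\'e's inequality, we may assume that they converge weakly in $W^{1,2}_{\mathrm{loc}}(\hat\Sigma)$. The limits satisfy $\nabla Z,\nabla L\in L^2(\hat\Sigma)$ and $\hat X=\nabla Z+\nabla^\perp L$. Since $\Div\hat X=0$, the components of $Z$ are harmonic, hence constant by the remark after \eqref{eq:Stokes}.

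Now Theorem \ref{thm:Liouville} gives $\hat A=\kappa\hat g$, and $\kappa\ne0$ because $|\hat A|(0)=1$. So $\hat\Sigma$ is a round sphere. Being connected, all of $S_j$ is a graph over $\hat\Sigma$ for large $j$, and the claim follows from the $C^2$-convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
Under dilations, $\norm{\xi}{2}$, $\norm{A}{\infty}^2$ and $\CalA^{-1}$ scale in the same way. So \eqref{eq:curv} and \eqref{eq:grad} are scale invariant. By Proposition \ref{prop:round}, there is $c=c(\delta)>0$ such that every $f$ with $\CalW(f)\le8\pi-\delta$ satisfies
\[
 \text{(a)}\quad\norm{\xi}{2}\geq c\norm{A}{\infty}^2
 \qquad\text{or}\qquad
 \text{(b)}\quad\norm{A-\kappa g}{\infty}\le\tfrac{1}{10}|\kappa|\ \text{ for some }\kappa\neq0 .
\]
In case (a), inequality \eqref{eq:curv} is immediate. Also $\CalA(f)\norm{\xi}{2}\geq c\norm{A}{2}^2\geq8\pi c$, which gives \eqref{eq:grad} since $\Wo(f)\le8\pi$.

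In case (b), we scale and choose the orientation such that $\kappa=1$. The principal curvatures then lie in $[0.9,1.1]$. Hence $\frac34\le K\le\frac54$, and Gauss--Bonnet shows $1\le\CalA(f)\le6\pi$. This proves \eqref{eq:curv}. Multiplying Simons' identity by $A^0$, integrating and using the Codazzi equation, we get
\[
 3\Wo(f)\le\int\big(2|\nabla A^0|^2+4K|A^0|^2\big)\diff\mu=\norm{\nabla H}{2}^2 .
\]
Let $\bar H$ be the mean value of $H$. Then $|H-\bar H|\,|H|\le0.4\cdot2.2<1$. By Lichnerowicz's estimate, the first nonzero eigenvalue of $-\Delta$ is at least $2\min K\geq1$, so $\norm{H-\bar H}{2}\le\norm{\nabla H}{2}$. Testing $-\Delta H=\xi-\lambda+|A^0|^2H$ with $H-\bar H$ removes $\lambda$ and gives
\[
 \norm{\nabla H}{2}^2\le\norm{\nabla H}{2}\norm{\xi}{2}+\Wo(f)
 \le\norm{\nabla H}{2}\norm{\xi}{2}+\tfrac13\norm{\nabla H}{2}^2 .
\]
Thus $\norm{\nabla H}{2}\le\frac32\norm{\xi}{2}$ and $\Wo(f)\le\norm{\xi}{2}^2\le\CalA(f)^2\norm{\xi}{2}^2$.
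\end{proof}

\section{Convergence to the sphere}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\colon[0,T)\times\S^2\to\R^3$ be the maximal solution. If $\xi=0$ at time zero, then $\Div X=0$ by Lemma \ref{lem:div}. On $\S^2$ this means $X=\nabla^\perp L$, so $f_0$ is round by Theorem \ref{thm:Liouville}, and $\CalW(f_0)=4\pi$. Otherwise the energy decreases at once, by \eqref{eq:diss}. After a shift in time, we may therefore assume $\CalW(f_0)<8\pi$. Then Theorem \ref{thm:static} holds at all times with the same constant. Below, constants may depend on $f_0$ but not on $t$. We write
\[
 E\defeq\Wo(f_t),\qquad M\defeq\norm{A}{\infty},\qquad Y_m\defeq\norm{\nabla^mA}{2}^2 .
\]

\emph{Step 1: Area and energy.} As long as $E>0$, \eqref{eq:var}, \eqref{eq:grad} and \eqref{eq:diss} give
\[
 \Big|\frac{\diff}{\diff t}\log\CalA(f_t)\Big|
 \le\frac{\norm{H}{2}\norm{\xi}{2}}{\CalA(f_t)}
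 \le\frac{C\norm{\xi}{2}^2}{\sqrt E}
 =-2C\frac{\diff}{\diff t}\sqrt E .
\]
If $E$ reaches zero, the flow is stationary from then on. Hence $C^{-1}\le\CalA(f_t)\le C$ on $[0,T)$. Now \eqref{eq:grad} reads $E'\le-cE$ with $c>0$. Together with \eqref{eq:curv} and \eqref{eq:diss}, we obtain
\begin{equation}\label{eq:key}
 E\le8\pi e^{-ct},\qquad M^4\le C\big(1+\norm{\xi}{2}^2\big),\qquad\int_0^T\norm{\xi}{2}^2\diff t\le8\pi .
\end{equation}

\emph{Step 2: Curvature bounds.} For $m\geq1$, the standard energy estimate of Lemma \ref{lem:energy} states that $Y_m'+Y_{m+2}\le C_mM^4Y_m$. Since $Y_0\le24\pi$, \eqref{eq:H2} implies $Y_m\le\varepsilon Y_{m+2}+C_{m,\varepsilon}$ for every $\varepsilon>0$. With \eqref{eq:key}, it follows that
\[
 Y_m'\le\big(C_m\norm{\xi}{2}^2-1\big)Y_m+C_m .
\]
By Gronwall's inequality, each $Y_m$ is bounded on $[0,T)$. Then \eqref{eq:Sob} yields
\[
 \norm{\nabla^mA}{\infty}\le C_m(1+M)\qquad\text{for all }m\geq0 .
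\]
It remains to bound the locally Lipschitz function $M$. By \eqref{eq:var} and the last estimate,
\[
 M'\le C\big(\norm{\nabla^2\xi}{\infty}+M^2\norm{\xi}{\infty}\big)\le C(1+M)^5
\]
for almost every $t$. Therefore
\[
 \log(1+M(t))\le\log(1+M(s))+C\int_s^t(1+M)^4\diff\tau\qquad\text{for }0\le s\le t<T .
\]
By \eqref{eq:key}, the integral of $(1+M)^4$ over intervals of length at most one is uniformly bounded. If $t\geq1$, we can thus choose $s\in[t-1,t]$ with $M(s)\le C$. If $t<1$, we choose $s=0$. Hence $M$, and with it each $\norm{\nabla^mA}{\infty}$, is bounded on $[0,T)$.

\emph{Step 3: Convergence.} By \eqref{eq:H2}, we have $\norm{\nabla^mA^0}{2}^2\le C_m\norm{A^0}{2}\norm{\nabla^{2m}A^0}{2}\le C_me^{-ct/2}$. So \eqref{eq:Sob} gives $\norm{\nabla^mA^0}{\infty}\le C_me^{-ct/4}$. The Codazzi equation shows that $\xi=\lambda-2\nabla_i\nabla_jA^0_{ij}-|A^0|^2H$, and therefore
\[
 \norm{\nabla^m\xi}{\infty}\le C_me^{-ct/4}\qquad\text{for all }m\geq0 .
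\]
By Lemma \ref{lem:limit}, $f_t$ converges smoothly to an immersion $f_T$ as $t\nearrow T$. If $T$ were finite, restarting the flow at $f_T$ would contradict maximality. So $T=\infty$, and the convergence is exponential. The limit has $A^0=0$, so it parametrizes a round sphere. Its radius is determined by $\CalV(f_\infty)=\CalV(f_0)$, which holds by \eqref{eq:diss}.
\end{proof}

\appendix
\section{Higher order estimates}\label{sec:app}

The two lemmas below are standard, compare \cite{Hamilton,KSGF}. No cutoff functions are needed. In both of them, $f$ solves \eqref{eq:flow} on $[0,T)\times\Sigma$, with $\Sigma$ closed.

\begin{lem}\label{lem:energy}
For $m\geq1$ and $Y_m=\norm{\nabla^mA}{2}^2$, we have $Y_m'+Y_{m+2}\le C_m\norm{A}{\infty}^4Y_m$.
\end{lem}
\begin{proof}
Let $P^k_r$ denote any universal linear combination of contractions of tensors $\nabla^{i_1}A\otimes\dots\otimes\nabla^{i_r}A$ with $i_1+\dots+i_r=k$, and let $*$ denote a universal bilinear pairing. By H\"older's inequality and \eqref{eq:H1},
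\begin{equation}\label{eq:P}
 \norm{P^k_r}{2}\le C\norm{A}{\infty}^{r-1}Y_k^{1/2}\qquad\text{for }k\geq1 .
\end{equation}
By \eqref{eq:var}, the time derivative of the connection is a linear combination of the components of $\nabla(\xi A)$. Since $\xi=-\Delta H+P^0_3+\lambda$, induction on $m$ gives
\[
 \partial_t\nabla^mA=\nabla^{m+2}\xi+\sum_{i=0}^m\nabla^i\xi*P^{m-i}_2
 =-\nabla^{m+2}\Delta H+P^{m+2}_3+P^m_5+\lambda P^m_2 .
\]
The curvature tensor of $g$ is of type $P^0_2$. Commuting derivatives and using Simons' identity, we thus find $\nabla^{m+2}\Delta H=(\nabla^*)^2\nabla^{m+2}A+P^{m+2}_3$, where $\nabla^*$ is the adjoint of $\nabla$. The time derivatives of $g$ and $\mu$ add terms $\xi A*\nabla^mA*\nabla^mA$ to the integrand of $Y_m'$. Altogether,
\[
 Y_m'+2Y_{m+2}=\int\big(P^{m+2}_3+P^m_5+\lambda P^m_2\big)*\nabla^mA\diff\mu .
\]
By \eqref{eq:P} and $|\lambda|\le C\norm{A}{\infty}^3$, the right side is at most
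\[
 C\norm{A}{\infty}^2Y_{m+2}^{1/2}Y_m^{1/2}+C\norm{A}{\infty}^4Y_m\le Y_{m+2}+C\norm{A}{\infty}^4Y_m .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:limit}
Let $c>0$, and suppose that $\norm{\nabla^mA}{\infty}\le C_m$ and $\norm{\nabla^m\xi}{\infty}\le C_me^{-ct}$ on $[0,T)$ for all $m\geq0$. Then $f_t$ converges smoothly to an immersion $f_T$ as $t\nearrow T$, and $\norm{f_t-f_T}{C^m}\le C'_me^{-ct}$.
\end{lem}
\begin{proof}
Since $|\partial_tg|_g\le Ce^{-ct}$, the metrics $g_t$ are uniformly equivalent to $g_0$. Let $D$ be the connection of $g_0$ and $\Gamma\defeq\nabla-D$. As noted in the previous proof, $\partial_t\Gamma$ is given by $\nabla(\xi A)$, so $\norm{\nabla^m\partial_t\Gamma}{\infty}\le Ce^{-ct}$ for each $m$. For any tensor $\phi$, the difference $D^m\phi-\nabla^m\phi$ is a sum of products of one factor $\nabla^i\phi$ with factors $D^l\Gamma$, where $i,l<m$. If $D^l\Gamma$ is bounded for all $l<m$, we therefore get $\norm{D^m\partial_t\Gamma}{\infty}\le Ce^{-ct}$, so that $D^m\Gamma$ is bounded too. By induction, this holds for all $m$.

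By \eqref{eq:structure}, all $\nabla^m\nu$ are bounded. Hence $\nabla^m(\xi\nu)$, and then $D^m\partial_tf$, are bounded by $Ce^{-ct}$. Integration in time gives the convergence and the estimate. The limit is an immersion because the metrics are uniformly equivalent.
\end{proof}

\end{document}
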